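\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of bootstrap consistency in kernel regression\\
for stationary ergodic data with functional response and predictor}
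\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the regression model $Y=r(X)+\eps$ with a response in a Hilbert space, a predictor in a pseudometric space and a triangular array of stationary ergodic observations. \cite{krebs} showed that the wild and the naive bootstrap of the Nadaraya--Watson estimator are almost surely consistent. We give a short proof of this theorem.

The small ball hypotheses imply that, locally, the conditional law of a predictor given the past is dominated by its marginal law. So the pilot estimator can be studied directly at the observed predictors, and no bound that is uniform over a ball is needed. The covering hypothesis and several other hypotheses become superfluous.
\end{abstract}

\section*{}
\vspace{-2em}
Kernel regression is one of the basic tools for functional data; see \cite{fv}. Its limit law depends on a bias and a variance which are hard to estimate, and this makes resampling attractive.

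\cite{fmv} proposed a functional wild bootstrap. For independent data, \cite{fvv10} established its validity for a real response, and \cite{fvv12} treated a functional response. Mixing data are considered by \cite{rana} and \cite{zhu}. The closest work to ours is \cite{krebs}. It combines a Hilbert space-valued response with the ergodic framework of \cite{laib}, and its central result (Theorem~2.2 there) is the subject of this note.

The difficulty lies in the bootstrap bias. It involves a pilot estimator $\hat r_b$, with a large bandwidth $b$, evaluated at the predictors $X_i$ in a small ball around the point $x$. Each $X_i$ depends on the data from which $\hat r_b$ is computed. \cite{krebs}, following \cite{fvv10}, therefore bounds the increments of $\hat r_b$ uniformly over the ball. This takes a covering of the ball, exponential inequalities for increments of the kernel, estimates for thin annuli at which the kernel jumps, and a truncation of $\cH$ to $\cO(\log n)$ coordinates.

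Our contribution is to remove these four steps. We fix $i$ and split the sum that defines $\hat r_b(X_i)$ at the index $i$. The later terms form a martingale, because $X_i$ is already known. In the earlier terms $X_i$ may be replaced by an independent copy at the price of a factor, because its conditional law is dominated by its marginal law. A union bound over $i$ finishes the argument.

The tools are classical. The splitting adapts the usual leave-one-out argument to dependent data. The domination comes from the Fubini argument for the uniqueness of uniformly distributed measures; see \cite{christensen}, \cite{mattila81} and \citet[Theorem~3.4]{mattila95}. The inequality of \cite{pinelis} replaces the truncation. As in \cite{laib} and \cite{krebs}, we compare kernel sums with their conditional expectations. Only two substantial results are quoted: Pinelis' inequality and the scalar martingale central limit theorem.

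Section~\ref{S1} lists the hypotheses, Section~\ref{S2} states the results and Section~\ref{S3} proves them. The Appendix checks that our hypotheses follow from those of \cite{krebs}.

\section{Notations and hypotheses}\label{S1}
Let $(\cE,d)$ be a pseudometric space with its Borel sets and closed balls $U(y,u)$. Let $\cH$ be a separable Hilbert space with orthonormal basis $(e_k)$. The $n$th row of the array consists of pairs $(X_i,Y_i)\in\cE\times\cH$, $1\le i\le n$; we suppress the row index. All pairs have the same law, and no relation between the rows is assumed. The regression operator $r(y)=\E[Y_i\mid X_i=y]$ is a Borel map, and $\eps_i=Y_i-r(X_i)$.

Let $\cF_i$ be generated by the first $i$ pairs, let $\cG_{i-1}=\cF_{i-1}\vee\sigma(X_i)$, and write $\E_{i-1}=\E[\,\cdot\mid\cF_{i-1}]$. Denote by $\nu$ the law of $X_i$ and by $\nu_i$ a regular conditional law of $X_i$ given $\cF_{i-1}$, so that $\nu_1=\nu$. Put
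\[
F_y(u)=\nu(U(y,u)),\qquad F_{i,y}(u)=\nu_i(U(y,u)).
\]
The bounds in (H2)(i) and (H4) below refer to this version. They hold outside one null set for all centres and radii.

We write $\fG(m,\Sigma)$ for the Gaussian law on $\cH$ with mean $m$ and (trace class) covariance operator $\Sigma$. Let $\cQ$ be the countable family of the quadratic forms $z\mapsto\scalar{z}{e_j}\scalar{z}{e_k}$ and $z\mapsto\|z\|^2$. For $Q\in\cQ$ set $Q[\Sigma]=\int Q\,\dd\fG(0,\Sigma)$, which is $\scalar{\Sigma e_j}{e_k}$ or $\operatorname{Tr}\Sigma$.

Functions on $[0,1]$ are extended by zero. The estimator with bandwidth $u$ is
\[
\hat r_u(y)=\frac{\sum_{j=1}^n Y_j\,K(d(y,X_j)/u)}{\sum_{j=1}^n K(d(y,X_j)/u)}\qquad(0/0=0).
\]
Fix $x\in\cE$ and deterministic bandwidths $h=h_n$, $b=b_n$. With $\phi$ as in (H2), abbreviate
\[
N=n\phi(h),\qquad \Delta_i=K(d(x,X_i)/h).
\]
We assume the following for some constants $\alpha\in(0,1]$, $p>2$ and $\gamma,\delta,C>0$.

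\begin{itemize}
\item[(H1)] $K\in C^1[0,1]$, $K'\le0$ and $K(1)>0$.

\item[(H2)] There are a function $\phi>0$, a number $f_1(x)>0$, a function $\tau_0\colon[0,1]\to[0,1]$ and constants $L_i=L_{n,i}$ with $\sup_n n^{-1}\sum_i L_i^2<\infty$ such that:
\begin{itemize}
\item[(i)] for $y\in U(x,\delta)$ and $0<u\le\delta$,
\[
F_{i,y}(u)\le L_i\,\phi(u),\qquad |F_{i,y}(u)-F_{i,x}(u)|\le L_i\,d(x,y)^\alpha F_{i,x}(u);
\]
\item[(ii)] $F_x(u)/\phi(u)\to f_1(x)$ and $\phi(su)/\phi(u)\to\tau_0(s)$ as $u\to0$, for $0<s\le1$;
\item[(iii)] $(n\phi(u_n))^{-1}\sum_i F_{i,x}(u_n)\to f_1(x)$ a.s.\ for each sequence $0<u_n\to0$.
\end{itemize}

\item[(H3)]
\begin{itemize}
\item[(i)] $\E[\eps_i\mid\cG_{i-1}]=0$. There are covariance operators $W(y)$ such that, for each $Q\in\cQ$, we have $\E[Q(\eps_i)\mid\cG_{i-1}]=Q[W(X_i)]$ and $y\mapsto Q[W(y)]$ is continuous at $x$.
\item[(ii)] $r$ is bounded on $U(x,\delta)$, and $\E[\exp(\gamma\|Y_i\|^p)\mid\cG_{i-1}]\le C$ on $\{X_i\in U(x,\delta)\}$.
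\end{itemize}

\item[(H4)] There is a $\beta\in\cH$ such that, for $0\le s\le u\le\delta$ and $y\in U(x,u)$,
\begin{align*}
\big\|\E[r(X_i)-r(y)\mid\cF_{i-1},\,d(y,X_i)=s]-s\beta\big\|&\le Cu^{1+\alpha},\\
\E\big[\|r(X_i)-r(x)\|^2\mid\cF_{i-1},\,d(x,X_i)=s\big]&\le Cs.
\end{align*}

\item[(H5)] $h\le b$ for large $n$, $\;b\to0$, $\;h\sqrt N=\cO(1)$, $\;b^{1+\alpha}\sqrt N\to0$, $\;N/(\log n)^2\to\infty$ and $\phi(h)\log n/\phi(b)\to0$.
\end{itemize}

For $k\in C^1[0,1]$ let $M(k)=k(1)-\int_0^1k'(s)\tau_0(s)\,\dd s$. With $K_0(s)=sK(s)$, set
\[
M_0=M(K_0),\qquad M_1=M(K)\ge K(1)>0,\qquad M_2=M(K^2).
\]

These hypotheses follow from (A1)--(A5) of \cite{krebs}; see Lemma~\ref{L:Hyp}. We do not need the covering hypothesis (A6), the annulus bound in (A2)(i), the exponential decay of the coordinates in (A3) and (A4), or the relation $b=o(h\sqrt N)$ in (A5). Nor do we require the derivatives in (A4) to be nonzero. In particular, $\beta=0$ is allowed.

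\section{Main results}\label{S2}
Set
\[
T_n=\sqrt N\,(\hat r_h(x)-r(x)),\qquad c_n=h\sqrt N\,\frac{M_0}{M_1}\,\beta,\qquad \cC_x=\frac{M_2}{M_1^2f_1(x)}\,W(x).
\]
The first result is Theorem~2.1 of \cite{krebs}, with a deterministic centring.

\begin{theorem}[Asymptotic normality]\label{T:Normal}
Under (H1)--(H5), $T_n-c_n\Rightarrow\fG(0,\cC_x)$.
\end{theorem}

Both bootstrap procedures start from the residuals $\hat\eps_i=Y_i-\hat r_b(X_i)$, whose mean we call $\bar\eps_n$. The \textit{naive bootstrap} draws $\eps_1^*,\dots,\eps_n^*$ with replacement from the values $\hat\eps_i-\bar\eps_n$. The \textit{wild bootstrap} takes $\eps_i^*=V_i\hat\eps_i$. Here the $V_i$ are independent of the sample and i.i.d.\ with a fixed law such that $\E V_i=0$, $\E V_i^2=1$ and $\E|V_i|^p<\infty$. In both cases
\[
\hat r^*(x)=\frac{\sum_i\Delta_i\,(\hat r_b(X_i)+\eps_i^*)}{\sum_i\Delta_i},\qquad T_n^*=\sqrt N\,(\hat r^*(x)-\hat r_b(x)).
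\]
We write $\p^*$ and $\E^*$ for probability and expectation given the sample. Let $\mu_{n,x}$ be the law of $T_n$, and let $\mu^*_{n,x}$ be the law of $T_n^*$ under $\p^*$.

The model is homoscedastic if $W(y)$ does not depend on $y$. For the naive bootstrap we use hypothesis (A7) of \cite{krebs}:
\begin{itemize}
\item[(H6)] Almost surely, $\bar\eps_n\to0$, $\;n^{-1}\sum_i\|\hat\eps_i\|^p=\cO(1)$, and $n^{-1}\sum_iQ(\hat\eps_i)\to\E\,Q(\eps_1)$ for each $Q\in\cQ$.
\end{itemize}

\begin{theorem}[Consistency of the bootstrap]\label{T:Boot}
Assume (H1)--(H5) and consider the wild bootstrap. With probability one, $T_n^*-c_n\Rightarrow\fG(0,\cC_x)$ under $\p^*$, and
\begin{equation}\label{E:Main}
\lim_{n\to\infty}\Big|\int_\cH\Psi\,\dd\mu^*_{n,x}-\int_\cH\Psi\,\dd\mu_{n,x}\Big|=0
\end{equation}
for all bounded continuous $\Psi\colon\cH\to\R$. The same holds for the naive bootstrap if the model is homoscedastic and (H6) is satisfied.
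\end{theorem}

Together with Lemma~\ref{L:Hyp}, this contains Theorem~2.2 of \cite{krebs}, which asserts \eqref{E:Main} for bounded Lipschitz $\Psi$ under the additional hypothesis (A6).

\section{Technical results}\label{S3}
We assume (H1)--(H5) throughout and take $n$ large. The letter $C$ denotes deterministic constants which do not depend on $n,i,j$ or $y$. Note that $\sum_iL_i\le Cn$, and that $n\phi(u)/\log n\to\infty$ for $u\in\{h,b\}$.

\subsection*{General results}
The first lemma is a convenient form of Pinelis' inequality.

\begin{lemma}\label{L:Dev}
Let $\zeta_1,\dots,\zeta_n$ be adapted to $(\cF_j)$, with values in a separable Hilbert space. Suppose that $\sum_j\E_{j-1}[\|\zeta_j\|^2e^{c\|\zeta_j\|}]\le v$ a.s., for constants $c>0$ and $v\ge4c^{-2}\log n$. Then
\begin{equation}\label{E:Dev}
\p\Big(\Big\|\sum_j(\zeta_j-\E_{j-1}\zeta_j)\Big\|\ge5\sqrt{v\log n}\Big)\le2n^{-3}.
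\end{equation}
In particular, let $u\in\{h,b\}$, let $y_j\in U(x,h)$ be $\cF_{j-1}$-measurable, and suppose that
\begin{equation}\label{E:Env}
\|\zeta_j\|\le C_0\,(1+\|Y_j\|^p)\,\one\{d(y_j,X_j)\le u\}.
\end{equation}
Then \eqref{E:Dev} holds with $v=Cn\phi(u)$ for $n\ge n_0$, where $C$ and $n_0$ depend on the $\zeta_j$ and $y_j$ only through $C_0$.
\end{lemma}

\begin{proof}
Put $\chi(t)=e^t-1-t$. Theorem~3.1 of \cite{pinelis} states that martingale differences $\xi_j$ in a separable Hilbert space with $\E e^{\lambda\|\xi_j\|}<\infty$, $\lambda>0$, satisfy
\[
\p\Big(\Big\|\sum_j\xi_j\Big\|\ge t\Big)\le2\exp\Big(-\lambda t+\operatorname*{ess\,sup}\sum_j\E_{j-1}\chi(\lambda\|\xi_j\|)\Big).
\]
Take $\xi_j=\zeta_j-\E_{j-1}\zeta_j$ and $\lambda=\sqrt{\log n/v}\le c/2$. On $[0,\infty)$ the function $\chi$ is increasing, convex and at most $t^2e^t/2$. Hence
\[
\sum_j\E_{j-1}\chi(\lambda\|\xi_j\|)\le\sum_j\E_{j-1}\chi(2\lambda\|\zeta_j\|)\le2\lambda^2v=2\log n,
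\]
and \eqref{E:Dev} follows. Under \eqref{E:Env} choose $c=\gamma/(2C_0)$. Conditioning first on $\cG_{j-1}$, we get from (H3)(ii) and (H2)(i)
\[
\E_{j-1}\big[\|\zeta_j\|^2e^{c\|\zeta_j\|}\big]\le C\,\E_{j-1}\big[e^{\gamma\|Y_j\|^p}\one\{d(y_j,X_j)\le u\}\big]\le CF_{j,y_j}(u)\le CL_j\phi(u).\qedhere
\]
\end{proof}

The second lemma is a Lyapunov form of the limit theorem of \cite{kundu}. We include its standard proof.

\begin{lemma}\label{L:CLT}
For each $n$ let $\xi_1,\dots,\xi_n$ be martingale differences in $\cH$ for some filtration, with conditional expectations $\E_{i-1}$. Let $\Sigma$ be a covariance operator. If $\sum_i\E_{i-1}Q(\xi_i)\to Q[\Sigma]$ in $L^1$ for each $Q\in\cQ$ and $\sum_i\E\|\xi_i\|^p\to0$, then $\sum_i\xi_i\Rightarrow\fG(0,\Sigma)$.
\end{lemma}

\begin{proof}
The row sums of a real martingale difference array converge in law to $\mathcal N(0,\sigma^2)$ if the sum of the conditional variances tends to the constant $\sigma^2$ in probability and the sum of the absolute $p$th moments tends to zero \citep[Corollary~3.1 and the remarks after it]{hall}. Let $\Pi_m$ be the projection on the span of $e_1,\dots,e_m$, and let $G\sim\fG(0,\Sigma)$. The Cram\'er--Wold device gives $\Pi_m\sum_i\xi_i\Rightarrow\Pi_mG$. By orthogonality,
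\[
\E\Big\|(I-\Pi_m)\sum_i\xi_i\Big\|^2=\sum_i\E\Big[\|\xi_i\|^2-\sum_{k\le m}\scalar{\xi_i}{e_k}^2\Big]\to\E\|(I-\Pi_m)G\|^2.
\]
The last quantity vanishes as $m\to\infty$, which proves the claim.
\end{proof}

The third lemma takes the place of the covering hypothesis.

\begin{lemma}\label{L:Dom}
There is an open ball $O_0$ around $x$ on which $d$ is product measurable and such that, almost surely, $\nu_i(A)\le2f_1(x)^{-1}L_i\,\nu(A)$ for all $n$, $i$ and all Borel sets $A\subseteq O_0$.
\end{lemma}

\begin{proof}
For $n=i=1$, (H2)(i) gives $F_y(u)\ge(1-L_{1,1}d(x,y)^\alpha)F_x(u)$. By (H2)(ii) there is thus an open ball $O_0\subseteq U(x,\delta)$ around $x$ with
\[
\liminf_{u\to0}F_y(u)/\phi(u)\ge f_1(x)/2\qquad(y\in O_0).
\]
All balls centred in $O_0$ have positive $\nu$-measure. So $O_0$ is separable, and $d$ is product measurable on it.

Let $O\subseteq O_0$ be open. Each $y\in O$ has $U(y,u)\subseteq O$ for small $u$. Fatou's lemma along $u=1/m$, Fubini's theorem and (H2)(i) yield
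\[
\frac{f_1(x)}2\,\nu_i(O)\le\liminf_{m\to\infty}\int_O\frac{\nu(O\cap U(y,u))}{\phi(u)}\,\nu_i(\dd y)
=\liminf_{m\to\infty}\int_O\frac{\nu_i(O\cap U(z,u))}{\phi(u)}\,\nu(\dd z)\le L_i\,\nu(O).
\]
The bound extends to Borel sets because $\nu$ is outer regular.
\end{proof}

\subsection*{Results on the estimates $\hat r_h$}
For $k\in C^1[0,1]$ define
\[
P_u(k,y)=\frac1{n\phi(u)}\sum_j\int k(d(y,z)/u)\,\nu_j(\dd z).
\]

\begin{lemma}\label{L:Comp}
Let $u\in\{h,b\}$ and $k\in C^1[0,1]$. Almost surely, $P_u(k,x)\to M(k)f_1(x)$, and for all $y\in U(x,h)$
\begin{gather}
|P_u(k,y)|\le C,\qquad|P_u(k,y)-P_u(k,x)|\le Ch^\alpha,\label{E:P}\\
\Big\|\frac1{n\phi(u)}\sum_j\int(r(z)-r(y))\,K(d(y,z)/u)\,\nu_j(\dd z)-uP_u(K_0,y)\,\beta\Big\|\le Cu^{1+\alpha}.\label{E:Bias}
\end{gather}
\end{lemma}

\begin{proof}
Put $G_y(s)=(n\phi(u))^{-1}\sum_jF_{j,y}(su)$. Integration by parts gives
\[
P_u(k,y)=k(1)G_y(1)-\int_0^1k'(s)G_y(s)\,\dd s.
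\]
By (H2)(i), $G_y(s)\le G_y(1)\le C$ and $|G_y(s)-G_x(s)|\le h^\alpha n^{-1}\sum_jL_j^2$. This proves \eqref{E:P}. By (H2)(ii) and (iii), $G_x(s)\to\tau_0(s)f_1(x)$ a.s.\ for each $s\in(0,1]$. By Fubini's theorem this holds a.s.\ for $s=1$ and almost all $s$ at once, so dominated convergence gives the limit. For \eqref{E:Bias}, condition on $d(y,z)=s\le u$ and use $sK(s/u)=uK_0(s/u)$. By (H4) the error is at most $Cu^{1+\alpha}P_u(K,y)$.
\end{proof}

Now set
\[
\hat f_n=\frac1N\sum_i\Delta_i,\qquad R_n=\frac1{\sqrt N}\sum_i\Delta_i\,(r(X_i)-r(x)),\qquad\Sigma=M_2f_1(x)W(x).
\]
From (H3) and Lemma~\ref{L:Comp} we get, for each $Q\in\cQ$,
\begin{equation}\label{E:Var}
\begin{split}
&\frac1N\sum_i\E_{i-1}[\Delta_i^2Q(\eps_i)]=P_h(K^2,x)\,Q[W(x)]+o(1)\to Q[\Sigma],\\
&\frac1N\sum_i\E_{i-1}[\Delta_i^p\|\eps_i\|^p]\le CP_h(K,x)\le C.
\end{split}
\end{equation}
The convergence is almost sure and bounded, so it also holds in $L^1$.

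\begin{lemma}\label{L:Avg}
Almost surely,
\begin{itemize}
\item[(i)] $\hat f_n\to M_1f_1(x)$ and $N^{-1}\sum_i\Delta_i^2\to M_2f_1(x)$;
\item[(ii)] $N^{-1}\sum_i\Delta_i^2Q(\eps_i)\to Q[\Sigma]$ for each $Q\in\cQ$, and $N^{-1}\sum_i\Delta_i^p\|\eps_i\|^p=\cO(1)$;
\item[(iii)] $R_n/\hat f_n-c_n\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The summands in (i) and (ii) satisfy \eqref{E:Env} with $u=h$ and $y_j=x$. By Lemma~\ref{L:Dev} and the Borel--Cantelli lemma, we may replace them by their conditional expectations, with an error $\cO(\sqrt{\log n/N})$ in the averages. Then Lemma~\ref{L:Comp} gives (i), and \eqref{E:Var} gives (ii).

The variables $\zeta_i=\Delta_i(r(X_i)-r(x))$ are uniformly bounded, and $\sum_i\E_{i-1}\|\zeta_i\|^2\le CNh$ by (H4) and \eqref{E:P}. Lemma~\ref{L:Dev} with $c=1$ and $v=C(Nh+\log n)$, followed by \eqref{E:Bias}, shows that a.s.
\[
R_n=h\sqrt N\,\big(P_h(K_0,x)\,\beta+\cO(h^\alpha)\big)+\cO\Big(\sqrt{h\log n+(\log n)^2/N}\Big).
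\]
The last term vanishes, since $h=\cO(N^{-1/2})$ and $\log n=o(\sqrt N)$. As $P_h(K_0,x)/\hat f_n\to M_0/M_1$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Normal}]
Let $S_n=N^{-1/2}\sum_i\Delta_i\eps_i$. Its summands are martingale differences by (H3)(i). So \eqref{E:Var} and Lemma~\ref{L:CLT} give $S_n\Rightarrow\fG(0,\Sigma)$. On $\{\hat f_n>0\}$ we have $T_n=(S_n+R_n)/\hat f_n$. Since $\cC_x=(M_1f_1(x))^{-2}\Sigma$, the claim follows from Lemma~\ref{L:Avg} and Slutsky's theorem.
\end{proof}

\subsection*{Results on the bootstrap}
Write $U=U(x,h)$, $\;\cY_n=\{x\}\cup\{X_i:X_i\in U\}$ and $D_n=\hat r_b-r$. The next lemma is the main step: on $\cY_n$ the error of the pilot estimator is constant up to $o(N^{-1/2})$.

\begin{lemma}\label{L:Pilot}
There are random vectors $\theta_n$ such that, almost surely, $\theta_n\to0$ and
\[
\sqrt N\,\max_{y\in\cY_n}\|D_n(y)-\theta_n\|\to0.
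\]
\end{lemma}

\begin{proof}
For $y\in U$ define, in the Hilbert space $\cH\times\R$,
\[
\zeta_j(y)=(Y_j-r(y),1)\,K(d(y,X_j)/b),\qquad
\bar\zeta_j(y)=\int(r(z)-r(y),1)\,K(d(y,z)/b)\,\nu_j(\dd z),
\]
and $Z_j=\zeta_j-\bar\zeta_j$. If $y$ is $\cF_{j-1}$-measurable, then $\zeta_j(y)$ satisfies \eqref{E:Env} with $u=b$, and $\E_{j-1}\zeta_j(y)=\bar\zeta_j(y)$ by (H3)(i). So Lemma~\ref{L:Dev} provides $t_n=C\sqrt{n\phi(b)\log n}$ such that
\begin{equation}\label{E:J}
\p\Big(\Big\|\sum_{j\in J}Z_j(y)\Big\|\ge t_n\Big)\le2n^{-3}
\end{equation}
for every set $J\subseteq\{1,\dots,n\}$ and every $U$-valued $y$ which is $\cF_{j-1}$-measurable for all $j\in J$.

Fix $i$. On the event $\{X_i\in U\}$ we split $\sum_jZ_j(X_i)$ into the parts $j>i$, $j=i$ and $j<i$, and bound the probability that a part has norm at least $t_n$.

For $j>i$, apply \eqref{E:J} with $y=X_i$ on this event and $y=x$ off it. The probability is at most $2n^{-3}$.

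For $j=i$, we have $\|Z_i(X_i)\|\le C(1+\|Y_i\|^p)$. By (H3)(ii) and Markov's inequality the probability is at most $Ce^{-t_n/C}\le n^{-3}$, because $t_n/\log n\to\infty$.

For $j<i$, put $A_i(y)=\sum_{j<i}Z_j(y)$. Since $U(x,h+b)\subseteq O_0$ for large $n$, the map $(\omega,y)\mapsto A_i(y)$ is measurable for the product of $\cF_{i-1}$ and the Borel sets of $U$. Lemma~\ref{L:Dom} and \eqref{E:J}, now with deterministic $y$, give
\begin{align*}
\p\big(X_i\in U,\ \|A_i(X_i)\|\ge t_n\big)&=\E\int_U\one\{\|A_i(y)\|\ge t_n\}\,\nu_i(\dd y)\\
&\le CL_i\int_U\p\big(\|A_i(y)\|\ge t_n\big)\,\nu(\dd y)\le CL_i\,n^{-3}.
\end{align*}

Summing over $i$ and adding \eqref{E:J} for $y=x$, we find
\[
\p\Big(\max_{y\in\cY_n}\Big\|\sum_jZ_j(y)\Big\|\ge3t_n\Big)\le Cn^{-2}.
\]
Let $\eta_n=(\log n/(n\phi(b)))^{1/2}$. By the Borel--Cantelli lemma and Lemma~\ref{L:Comp}, almost surely and uniformly in $y\in\cY_n$,
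\[
\frac1{n\phi(b)}\sum_j\zeta_j(y)=\Big(bP_b(K_0,x)\,\beta+\cO(b^{1+\alpha}+\eta_n),\ \ P_b(K,x)+\cO(h^\alpha+\eta_n)\Big).
\]
The quotient of the two components is $D_n(y)$, and $P_b(K,x)\to M_1f_1(x)>0$. Thus $\theta_n=b\,\beta\,P_b(K_0,x)/P_b(K,x)$ is $\cO(b)$, and $D_n(y)-\theta_n=\cO(b^{1+\alpha}+\eta_n)$ uniformly on $\cY_n$. Finally, $\sqrt N(b^{1+\alpha}+\eta_n)\to0$ by (H5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Boot}]
Fix a realization of the array for which the conclusions of Lemmas~\ref{L:Avg} and~\ref{L:Pilot} hold, as well as (H6) in the naive case. With $S_n^*=N^{-1/2}\sum_i\Delta_i\eps_i^*$ we have, for large $n$,
\[
T_n^*=\frac{S_n^*+R_n}{\hat f_n}+\sqrt N\,\frac{\sum_i\Delta_i\,(D_n(X_i)-D_n(x))}{\sum_i\Delta_i}.
\]
The last term vanishes by Lemma~\ref{L:Pilot}, and $R_n/\hat f_n-c_n\to0$. So the first claim follows once we show that $S_n^*\Rightarrow\fG(0,\Sigma)$ under $\p^*$.

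For the wild bootstrap, $\eps_i^*=V_i\eps_i-V_iD_n(X_i)$. The second part is negligible because
\[
\E^*\Big\|\frac1{\sqrt N}\sum_i\Delta_iV_iD_n(X_i)\Big\|^2\le\max_{y\in\cY_n}\|D_n(y)\|^2\cdot\frac1N\sum_i\Delta_i^2\to0.
\]
The variables $\xi_i=N^{-1/2}\Delta_iV_i\eps_i$ are independent and centred under $\p^*$. By Lemma~\ref{L:Avg}(ii) they satisfy the conditions of Lemma~\ref{L:CLT}.

For the naive bootstrap, $\xi_i=N^{-1/2}\Delta_i\eps_i^*$ are independent and centred under $\p^*$. Homoscedasticity gives $\E\,Q(\eps_1)=Q[W(x)]$. So (H6) and Lemma~\ref{L:Avg}(i) yield
\begin{align*}
\sum_i\E^*Q(\xi_i)&=\Big(\frac1N\sum_i\Delta_i^2\Big)\Big(\frac1n\sum_jQ(\hat\eps_j)-Q(\bar\eps_n)\Big)\to Q[\Sigma],\\
\sum_i\E^*\|\xi_i\|^p&\le CN^{1-p/2}\,\hat f_n\cdot\frac1n\sum_j\|\hat\eps_j\|^p\to0,
\end{align*}
and Lemma~\ref{L:CLT} applies again.

It remains to prove \eqref{E:Main}. The sequence $(c_n)$ is bounded and lies on the line $\R\beta$. Hence each subsequence has a further subsequence along which $c_n$ tends to some $c$. By the first claim and Theorem~\ref{T:Normal}, both $\mu^*_{n,x}$ and $\mu_{n,x}$ converge weakly to $\fG(c,\cC_x)$ along it. This gives \eqref{E:Main}.
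\end{proof}

\appendix
\section{Appendix}
Labels (A1)--(A7) and the symbols which occur only below are those of \cite{krebs}. The quantifiers in those hypotheses are partly implicit, and we read them as they are used in the proofs of that paper:
\begin{itemize}
\item the conditional bounds hold simultaneously in the centre $y$ (Lemma~3.1(iv) there takes a supremum over $y$);
\item the averaged remainder in (A2)(iii) is $o_{a.s.}(\phi(u))$ along sequences $u=u_n\to0$ (Lemmas~3.3 and~3.6 there);
\item the bound on $\bar g_{k,n,i,y}(s)$ in (A4)(i) holds for all $y$ near $x$ and all small $s$ (Lemma~3.12 there integrates it over $0\le s\le b$ for each $y\in U(x,h)$).
\end{itemize}

\begin{lemma}\label{L:Hyp}
Hypotheses (A1)--(A5) imply (H1)--(H5) with $p=2+\delta'$, and (A7) is (H6).
\end{lemma}

\begin{proof}
(H1) is (A1), and (H6) restates (A7). (H5) is immediate from (A5), which includes $h/b\to0$, $\sqrt N/(\log n)^{2+\alpha}\to\infty$ and $\phi(h)(\log n)^2/\phi(b)\to0$.

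In (A2)(iii), $F_{i,y}(u)/\phi(u)=f_{n,i,1}(y)+g_{n,i,y}(u)/\phi(u)$, and both terms are bounded by $\tilde L_{n,i}$. This and the H\"older condition in (A2)(i) give (H2)(i) with $L_i=2\tilde L_{n,i}$. (H2)(ii) is contained in (A2)(ii) and (v). At $y=x$ the averages over $i$ of the two terms tend a.s.\ to $f_1(x)$ and $0$, by (A2)(iv) and (iii). This is (H2)(iii).

(H3)(i) is contained in (A3)(i) and (ii), with $\scalar{W(y)e_j}{e_k}=W_{2,j,k}(y)$. By (A3)(iii), the $m$th moment of $\|Y_i\|^p$ given $\cF_{i-1}$ and $X_i=y$ is at most $m!\,\tilde H^{m-2}$ for $y\in U(x,\delta)$. So $r$ is bounded there, and summing the exponential series gives (H3)(ii) with $\gamma=1/(2\tilde H)$. The map $r$ is Borel because its coordinates are continuous by (A4)(i).

In (A4)(i), the $k$th coordinate of the first conditional mean in (H4) is $\psi_{k,y}(s)+\bar g_{k,n,i,y}(s)$. Write $\Lambda_k$ for the constants called $L_k$ there and put $\beta_k=\psi'_{k,x}(0)$. The hypothesis states that $\psi_{k,y}(0)=0$, that $\sum_k(\beta_k^2+\Lambda_k^2)<\infty$, and that
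\[
|\psi'_{k,y}(s)-\beta_k|\le\Lambda_ku^\alpha,\qquad|\bar g_{k,n,i,y}(s)|\le\Lambda_ks^{1+\alpha}\qquad(s\le u,\ y\in U(x,u)).
\]
By the mean value theorem the coordinate is within $2\Lambda_ku^{1+\alpha}$ of $s\beta_k$. Summing the squares gives the first bound in (H4), with $\beta=\sum_k\beta_ke_k$. In the same way (A4)(ii) bounds the second conditional mean by $s\sum_k(|\psi'_{2,k,x}(0)|+L_{2,k})$ for $s\le1$, and this series converges by assumption.
\end{proof}

\end{document}
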